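\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\dz}[1]{\|#1\|_{\Z}}

\begin{document}

\title[The Bergman kernel of a model domain]{On the size of the Bergman kernel\\
of an arbitrary model domain in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

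\begin{abstract}
We determine, up to absolute constants, the diagonal Bergman kernel of
$\{(z,w):\im w>F(z)\}$ at every point, for every smooth, subharmonic,
non-harmonic function $F$ on $\C$. No symmetry, convexity, growth, doubling or
type condition is assumed. As a consequence, we find the necessary and
sufficient condition for Bharali's estimate near an infinite-type point,
whether or not $F$ is radial.
\end{abstract}
\maketitle

\section{Statement of Results}

Throughout, $F$ is a $C^\infty$ subharmonic function on $\C$ that is not
harmonic, and $K_F$ is the Bergman kernel, on the diagonal, of
\[
\Omega_F:=\{(z,w)\in\C^2:\im w>F(z)\}.
\]
Such domains model a pseudoconvex domain near a boundary point. The point
$(0,0)$ is of infinite type if $F$ vanishes to infinite order at $0$. We ask
how large $K_F$ is, and give two answers:
\begin{itemize}
\item a two-sided estimate that holds for \emph{every} $F$, at \emph{every}
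point of $\Omega_F$, with absolute constants; and
\item a characterization of those $F$ for which this estimate reduces, near an
infinite-type point, to the previously known one.
\end{itemize}

The finite-type case is classical \cite{McN,NRSW}, and uniform estimates are
known on $\C$-convex domains \cite{NPZ}. Kim and Lee \cite{KL} studied certain
convex domains of infinite type. The work closest to ours is Bharali's
\cite{Bh1,Bh2}. For radial $F(z)=f(|z|)$ vanishing to infinite order at $0$,
he proved that
\begin{equation}\label{E:old}
K_F(z,w)\asymp(\im w)^{-2}\,[f^{-1}(\im w)]^{-2}
\end{equation}
as $(z,w)\to(0,0)$ within any of the regions
\[
\mathscr A_{\alpha,N}:=\bigl\{(z,w)\in\Omega_F:\im w>0,\
(|z|^2+|\re w|^2)^{1/2}<\alpha(\im w)^{1/N}\bigr\}.
\]
In \cite{Bh1} he assumed a growth condition at infinity and a convexity
condition on $-1/\log f$. In \cite{Bh2} these are replaced by a doubling
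condition on $-1/\log f$, which amounts to $f(Br)\ge f(r)^{1/2}$ for some $B$
and all small $r$. Jaiswal \cite{Ja} has estimates in higher dimensions, and
Shimogai \cite{Sh} has exact nontangential limits. Both consider defining
functions built from radial profiles.

We start from a reduction to one variable. Write $dm$ for area measure. For
$\tau>0$, let $K_\tau(z)$ be the diagonal reproducing kernel of the space of
entire functions $g$ with $\|g\|_\tau^2:=\int|g|^2e^{-2\tau F}dm<\infty$. Let
$\mathcal U$ be the set of $U\in C_c^\infty(\C)$ that are holomorphic near
$0$. Part (1) below is well known (see \cite{Ha}), and part (2) is a standard
duality.

\begin{proposition}\label{P:red}
\textup{(1)} For $(z,w)\in\Omega_F$,
\[
K_F(z,w)=\frac1\pi\int_0^\infty\tau e^{-2\tau\im w}K_\tau(z)\,d\tau .
\]
\textup{(2)} Put $E(U):=\int|U_{\bar z}|^2e^{2\tau F}|z|^{-2}dm$. If
$|U(0)|^2\le XE(U)$ for all $U\in\mathcal U$, then $K_\tau(0)\ge1/(\pi^2X)$.
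\end{proposition}

When $\Delta F$ is a doubling measure, $K_\tau$ is estimated in
\cite{Ch,MO}. In general it can oscillate strongly with $\tau$, and we shall
estimate it from below only for suitably chosen $\tau$.

To state the main theorem, let $d\mu=(2\pi)^{-1}\Delta F\,dm$ and
$n(c,r):=\mu(D(c,r))$, and let $M(c,r)$ be the mean of $F$ on the circle
$\partial D(c,r)$. By Jensen's formula,
\begin{equation}\label{E:jensen}
M(c,r)=F(c)+\int_0^r n(c,\rho)\,\frac{d\rho}{\rho}.
\end{equation}
We attach three positive numbers to a point $(z,w)\in\Omega_F$:
\begin{itemize}
\item $R$ is the unique radius with $M(z,R)=\im w$;
\item $h:=\im w-M(z,R/e)$;
\item $L$ is the least $\ell\ge1$ such that
\[
\mu(\Ann(c,\ell))\ge h/\ell\quad\text{whenever } |c-z|\le2R,
\]
where $\Ann(c,\ell):=\{\zeta:Re^{-\ell}<|\zeta-c|<Re^{\ell}\}$.
\end{itemize}
The number $L$ is finite because $n(z,R)\ge h$ and $\mu$ has a locally bounded
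density. It is large exactly when the mass of $\mu$ near $z$ is concentrated in
a tiny disc surrounded by a long, almost empty annulus. It resembles the
correction term in the Beardon--Pommerenke estimate for the Poincar\'e metric
\cite{BP}.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that, for every smooth, subharmonic,
non-harmonic $F$ on $\C$ and every $(z,w)\in\Omega_F$,
\[
\frac{1}{C\,h^2R^2L^2}\ \le\ K_F(z,w)\ \le\ \frac{C}{h^2R^2L^2}.
\]
\end{theorem}

\begin{corollary}\label{C:iff}
Suppose that $F$ vanishes to infinite order at $0$ and is not harmonic in any
neighbourhood of $0$. Put $f(r):=M(0,r)$, which is strictly increasing. The
following are equivalent.
\begin{enumerate}
\item[(a)] There is $B>1$ such that $f(Br)\ge2f(r)$ for all small $r$.
\item[(b)] For all $\alpha>0$ and $N\in\Z_+$ there is $t_{\alpha,N}>0$ such
that \eqref{E:old} holds on $\mathscr A_{\alpha,N}\cap\{\im w<t_{\alpha,N}\}$,
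with constants independent of $\alpha$ and $N$.
\item[(c)] $K_F(0,it)=O\bigl(t^{-2}[f^{-1}(t)]^{-2}\bigr)$ as $t\to0^+$.
\end{enumerate}
\end{corollary}

Even for radial $F$, condition (a) is weaker than the hypothesis of
\cite{Bh2}, as $f(r)=\exp(-\log^2r)$ shows. We give two further examples.

\begin{example}\label{Ex:1}
Suppose that $\Delta F$ is a nondecreasing function of $|z|$. This can be
arranged with $F=\exp(-|z|^{-\beta})$, or $F=\exp(-e^{1/|z|})$, near $0$.
Translating $D(z,r)$ away from the origin by $2r$ shows that
$n(z,3r)\ge2n(z,r)$. So Lemma~\ref{L:reg} below applies with $B=9$, and
\[
K_F(z,w)\asymp(\im w-F(z))^{-2}R^{-2}
\]
on all of $\Omega_F$, with no restriction on the approach.
\end{example}

\begin{example}
Let $r_j=4^{-j^2}$, and let $\chi\in C_c^\infty((1,2))$ be nonnegative and
nonzero. Take $F$ radial, with $F(0)=0$ and
$\Delta F=\sum_{j\ge1}e^{-1/r_j}\chi(|z|/r_j)$ on the unit disc, and growing
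like $|z|^2$ at infinity. Then $F$ is smooth and vanishes to infinite order at
$0$. Consider the points $(0,if(R))$ with $R=(r_jr_{j+1})^{1/2}$. There
$h=n(0,R)$, and both $L$ and $f(R)/h$ are at least
$\log(R/2r_{j+1})\to\infty$. So one can neither drop $L$ from
Theorem~\ref{T:main} nor replace $h$ by $\im w-F(z)$. Moreover
$f(BR)/f(R)\to1$ for each $B$, so \eqref{E:old} is false for this $F$.
\end{example}

\begin{remark}
Let $\Omega$ be a bounded pseudoconvex domain that agrees near $(0,0)$ with
$\{\im w>F_0(z)\}$, where $F_0$ is smooth and subharmonic and $F_0(0)=0$. A
regularized maximum extends the germ $F_0$ to a smooth subharmonic $F$ with
$F\ge|z|^2-\mathrm{const}$. A Cayley transform then maps $\Omega_F$ into a
ball. Ohsawa's localization lemma \cite{Oh} says that
$K_{G\cap V}\asymp K_G$ on $G\cap V'$ if $G$ is bounded and pseudoconvex and
$V'\Subset V$ are neighbourhoods of a boundary point. Applying it to both
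domains, as in \cite{Bh1}, gives $K_\Omega\asymp(hRL)^{-2}$ near $(0,0)$, with
constants depending on $\Omega$ and $F$. We do not treat defining functions
that depend on $\re w$.
\end{remark}

Proposition~\ref{P:red} is proved in Section~\ref{S:red}.
Section~\ref{S:lem} describes the method and contains the lemmas needed for the
lower bound. The theorem and the corollary are proved in
Sections~\ref{S:main} and~\ref{S:cor}.

\section{The proof of Proposition~\ref{P:red}}\label{S:red}

Let $G$ be a disc, and let $A^2$ denote the Bergman space. The Paley--Wiener
theorem identifies $A^2(\Omega_F\cap(G\times\C))$ with the space of functions
\[
\int_0^\infty g(z,\tau)e^{i\tau w}d\tau,\qquad g(\cdot,\tau)\in A^2(G),
\]
whose squared norm
$\pi\int_0^\infty\int_G|g|^2e^{-2\tau F}dm\,d\tau/\tau$ is finite. Indeed, its
$A^2(G)$-valued version on $\{\im w>\sup_GF\}$ gives the representation, and
its scalar version on each fibre gives the norm. The formula in (1) follows for
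the kernels over $G$. As $G$ increases to $\C$, these kernels decrease to $K_F$
and $K_\tau$, and dominated convergence gives (1).

For (2), the Riesz representation theorem gives a function $g$ with
$\|g\|_\tau^2\le\pi^2X$ and
\[
\int g\,U_{\bar z}\,z^{-1}dm=-\pi U(0)\qquad\forall U\in\mathcal U.
\]
Testing with $U$ supported away from $0$ shows that $g$ is holomorphic on
$\C\setminus\{0\}$. It is locally square-integrable, so it is entire. The
Cauchy--Pompeiu formula now gives $g(0)=1$. \qed

\section{Preliminary remarks and lemmas}\label{S:lem}

Replace $F$ by $\zeta\mapsto(F(z+R\zeta)-\im w)/h$. This leaves $L$ unchanged,
and the corresponding affine map has Jacobian $Rh$. So in this section and the
next we may assume that $(z,w)=(0,0)$ and $R=h=1$. We must show that
$K_F(0,0)\asymp L^{-2}$. By \eqref{E:jensen},
\begin{equation}\label{E:norm}
M(0,1)=0,\qquad M(0,1/e)=-1,\qquad n(0,1/e)\le1\le n(0,1).
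\end{equation}

For the lower bound we show that $K_\tau(0)\gtrsim1/L$ on a set of
$\tau\asymp1$ of measure $\gtrsim1/L$. There are three ingredients.
\begin{itemize}
\item[\emph{i)}] In polar coordinates, $E(U)$ dominates a magnetic energy. We
control this energy through the flux $\tau n(c,r)$ modulo $1$.
\item[\emph{ii)}] If $\mu$ charges many consecutive annuli, a Hardy inequality
suffices for a fixed proportion of all $\tau$.
\item[\emph{iii)}] Otherwise there is a long, almost empty annulus. We choose
$\tau$ so that the flux there differs from an integer by about $1/L$, with a
sign depending on the side on which more mass lies.
\end{itemize}
Hardy inequalities arising from non-integral flux are due to Laptev and Weidl
\cite{LW}. The Aharonov--Bohm effect was used on Hartogs domains by Christ and
Fu \cite{CF}. Fractional parts of Riesz masses appear in Jucha's work
\cite{Ju} on the dimension of Bergman spaces.

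We write $\varphi=\tau F$, $\nu=\tau\mu$ and
$\dz{x}=\operatorname{dist}(x,\Z)$, and we fix
\[
\lambda:=\max(L,\lambda_0),\qquad W:=\lambda^{1/4},\qquad
\eta:=10^{-10}/\lambda .
\]
Here $\lambda_0$ is an absolute constant. It is so large that the finitely many
inequalities below that require $\lambda$ or $W$ to be large hold for all
$\lambda\ge\lambda_0$.

For a disc $\cB$ of radius at most $1$, put
$p_\cB(z):=\int_\cB\log|z-\zeta|\,d\nu(\zeta)$. If $p$ is the logarithmic
potential of any measure of mass $\vartheta<1$, Jensen's inequality gives
\begin{equation}\label{E:int}
\int_\cB e^{-2p}dm\le\sup_\zeta\int_\cB|z-\zeta|^{-2\vartheta}dm(z)
\le\frac{\pi}{1-\vartheta}.
\end{equation}

\begin{lemma}\label{L:eval}
Let $\cB=D(c,r)$, where $|c|\le r/4$ and $e^{-\lambda_0}\le r\le1$. Suppose
that $\tau\le800$, $\nu(\cB)\le2$ and $\nu(\cB\setminus D(c,r/2))\le1/2$. Then,
with an absolute constant $C$,
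\[
|U(0)|^2\le C\Bigl(E(U)\int_\cB e^{-2p_\cB}dm
+\int_\cB|U|^2e^{2\varphi}dm\Bigr)\qquad\forall U\in\mathcal U.
\]
\end{lemma}

\begin{proof}
On $\cB$ write $\varphi-p_\cB=\re\Theta$ with $\Theta$ holomorphic. By
\eqref{E:jensen} and \eqref{E:norm}, $M(0,r/4)\ge\log(r/4)$. Also
$p_\cB\le2\log2$ on $\cB$. Averaging over $|z|=r/4$ gives
$\re\Theta(0)\ge-C$. Take $\chi\in C_c^\infty(\cB)$ with $0\le\chi\le1$,
$\chi=1$ on $D(c,3r/4)$ and $|\chi_{\bar z}|\le C/r$. Then
\[
U(0)e^{\Theta(0)}=-\frac1\pi\int(\chi U_{\bar z}+U\chi_{\bar z})\,
e^{\Theta}z^{-1}dm .
\]
On the support of $\chi_{\bar z}$ we have $|z|\ge r/2$, and the potential of
$\nu|_{D(c,r/2)}$ is at least $-C$. So by \eqref{E:int}, the integral of
$e^{-2p_\cB}$ over that support is at most $C$. Now apply the Cauchy--Schwarz
inequality.
\end{proof}

We next set up the polar coordinates. Fix $U\in\mathcal U$ and a centre $c$,
and write $z=c+e^{s+i\theta}$. Norms and inner products are taken in
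$L^2(d\theta/2\pi)$, for fixed $s$. Put
\[
\Phi(s):=\tau n(c,e^s),\qquad V:=\varphi_{ss}+\varphi_{\theta\theta}\ge0 .
\]
The $\theta$-means of $\varphi_s$ and $V$ are $\Phi$ and $\Phi'$. Let $\gamma$
be the periodic function of $\theta$-mean zero with
$\gamma_\theta=\varphi_s-\Phi$, and let $\beta:=\varphi_\theta+\gamma_s$. Then
$\beta$ has mean zero and $\beta_\theta=V-\Phi'$, so
\begin{equation}\label{E:beta}
|\beta|\le2\pi\Phi'.
\end{equation}
Let $\Psi$ be the distribution function of a compactly supported probability
measure on $\R$, to be chosen, and let $\psi(s):=\int_{-\infty}^s\Psi$. The
weight $e^{-2\psi}$ will stand in for the factor $|z|^{-2}$ in $E(U)$. Define
\[
v:=Ue^{\varphi-\psi+i\gamma},\qquad\nabla:=\partial_s-i\beta,\qquad
H:=-i\partial_\theta+\Phi-\Psi .
\]
Direct differentiation gives
\begin{equation}\label{E:ode}
u:=\nabla v-Hv=e^{\varphi-\psi+i\gamma}(\partial_s+i\partial_\theta)U .
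\end{equation}
Let $\omega(s)\in[-\frac12,\frac12]$ be congruent to $\Phi(s)-\Psi(s)$ modulo
$1$. Finally, put
\begin{gather*}
y:=\|v\|,\qquad I:=\langle Hv,v\rangle,\qquad
q:=\|\nabla v\|^2+\|Hv\|^2+\langle Vv,v\rangle,\\
\cD:=\int_\R q\,ds,\qquad
Q:=\int_\R\|u\|^2ds=\frac2\pi\int|U_{\bar z}|^2e^{2\varphi-2\psi}dm .
\end{gather*}

\begin{lemma}\label{L:polar}
We have $I(\pm\infty)=0$ and
\begin{gather}
dI=(q-\|u\|^2)\,ds-y^2\,d\Psi,\qquad\text{so that}\quad
\cD=Q+\int y^2d\Psi;\label{E:dI}\\
|y'|^2\le q,\qquad\omega^2y^2\le q,\qquad|I-\omega y^2|\le4q.\label{E:pt}
\end{gather}
Suppose further that $|c|\le C_1$, that $s_0$ and the support of $d\Psi$ lie in
$[-C_1,C_1]$, and that $y(s_0)^2+\cD\le XQ$. Then
\begin{equation}\label{E:L2}
\int_{D(0,2)}|U|^2e^{2\varphi}dm\le C_2XE(U),
\end{equation}
where $C_2$ depends only on $C_1$.
\end{lemma}

\begin{proof}
For large $s$ we have $v=0$. As $s\to-\infty$, the quantities $v_s$,
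$v_\theta$, $\Phi$, $\beta$ and $V$ are $O(e^s)$. So $I(\pm\infty)=0$ and
$\cD<\infty$. Integration by parts in $\theta$ gives
\[
2\re\langle Hv,i\beta v\rangle=\langle\beta_\theta v,v\rangle
=\langle Vv,v\rangle-\Phi'y^2 .
\]
Hence
\[
dI=\bigl(2\re\langle Hv,v_s\rangle+\Phi'y^2\bigr)ds-y^2d\Psi
=\bigl(2\re\langle Hv,\nabla v\rangle+\langle Vv,v\rangle\bigr)ds-y^2d\Psi .
\]
Expanding $\|u\|^2$ turns this into \eqref{E:dI}. The first inequality in
\eqref{E:pt} follows from $yy'=\re\langle\nabla v,v\rangle$. The other two hold
because $H$ has eigenvalues $j+\omega$, $j\in\Z$, with $|j+\omega|\ge|\omega|$
and $|j|\le4(j+\omega)^2$.

For the last assertion, note that $|z|\le Ce^\psi$ on $\C$, so $Q\le CE(U)$.
Also $\psi\le C$ on $D(0,2)$. It remains to integrate the inequality
$y(s)^2\le2y(s_0)^2+2|s-s_0|\cD$ against $e^{2s}ds$ over $s\le\log(C_1+2)$.
\end{proof}

The next two lemmas supply the hypothesis of \eqref{E:L2}.

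\begin{lemma}\label{L:spread}
Suppose that $\dz{\Phi(s+4W)-\Phi(s)}\ge1/4$ for all $s$ in a set
$G\subset[0,W^3]$ with $|G|\ge W^3/6$. Take $d\Psi=\mathbf 1_G\,ds/|G|$. Then
$y(s_0)^2+\cD\le3Q$ for some $s_0\in G$.
\end{lemma}

\begin{proof}
We have $\Psi(s+4W)-\Psi(s)\le24/W^2\le1/8$. So for $s\in G$, one of
$|\omega(s)|$ and $|\omega(s+4W)|$ is at least $1/16$. By \eqref{E:pt},
\[
y(s)^2\le512\bigl(q(s)+q(s+4W)\bigr)+8W\int_s^{s+4W}q .
\]
Therefore $\int y^2d\Psi\le6W^{-3}(1024+32W^2)\cD\le\cD/2$. Now \eqref{E:dI}
gives $\cD\le2Q$ and $\int y^2d\Psi\le Q$.
\end{proof}

\begin{lemma}\label{L:neck}
Let $s_0\in\R$, $k\in\Z$, $\sigma=\pm1$ and $x\in[\eta,10\eta]$. Suppose that:
\begin{enumerate}
\item[(i)] $\Phi(s_0+W)-\Phi(s_0-W)\le1/20$;
\item[(ii)] $\Phi(s_0)=k+\sigma x$;
\item[(iii)] $\sigma\Phi(s)\notin(-\eta,x+\eta)+\Z$ for all $s$ in a set
$S\subset\{s:W\le\sigma(s_0-s)\le2\lambda\}$ with $|S|\ge10^6$.
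\end{enumerate}
Take $d\Psi$ to be the unit mass at $s_0$. Then $y(s_0)^2+\cD\le C\lambda Q$,
with $C$ absolute.
\end{lemma}

\begin{proof}
Translate so that $s_0=0$. Consider the reflection
$(s,\theta)\mapsto(-s,-\theta)$, with $\Phi$, $I$ and $\omega$ replaced by
$1-\Phi(-s)$, $-I(-s)$ and $-\omega(-s)$. It reverses $\sigma$ and preserves
\eqref{E:beta}, \eqref{E:dI}, \eqref{E:pt} and the equation $\nabla v-Hv=u$.
These are all that we use, so we may assume $\sigma=1$. On $[-W,W]$ we have
$\omega=\Phi-k$. Thus $\omega\le x$ on $[-W,0]$ and $\omega\ge x$ on $[0,W]$.

Let $Y:=\max_{[-W,W]}y$. Since $\cD\le Q+Y^2$, it suffices to prove
$Y^2\le10^4Q/\eta$. Suppose that this fails, and normalize so that $Y=1$. Then
$Q<10^{-4}\eta$ and $\cD\le2$.

\emph{Step 1: there is little energy far from $0$.} Put
$\cD_-(s)=\int_{-\infty}^sq$ and $\cD_+(s)=\int_s^\infty q$. By \eqref{E:dI}
and \eqref{E:pt},
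\begin{align}
0\le\cD_-(s)&\le Q+\omega y^2+4q\qquad(s<0),\label{E:minus}\\
0\le\cD_+(s)&\le Q-\omega y^2+4q\qquad(s>0).\label{E:plus}
\end{align}
Hence $\cD_-\le Q+x+4\cD_-'$ on $[-W,0)$, and $\cD_+\le Q-4\cD_+'$ on $(0,W]$.
Integrating these differential inequalities gives
\begin{equation}\label{E:tails}
\cD_\pm(\pm W/2)\le Q+x+2e^{-W/8}\le12\eta .
\end{equation}
So we can choose $s_\pm\in\pm[W/2,W]$ and $s_1\in S$ with
\[
q(s_\pm)\le24\eta/W,\qquad q(s_1)\le12\cdot10^{-6}\eta .
\]

\emph{Step 2: $y(s_\pm)\le1/10$.} By \eqref{E:plus},
$y(s_+)^2\le10^{-4}+96/W$. By \eqref{E:pt} and \eqref{E:tails},
\begin{equation}\label{E:close}
|y(s_1)-y(s_-)|\le(24\lambda\eta)^{1/2}\le5\cdot10^{-5}.
\end{equation}
By (iii), either $\omega(s_1)\le-\eta$ or $\omega(s_1)\ge x+\eta$. In the first
case, \eqref{E:minus} gives $\eta y(s_1)^2\le Q+4q(s_1)$. In the second case we
use $I(s_1)\le I(s_-)+Q$, which follows from \eqref{E:dI}. It gives
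\[
(x+\eta)y(s_1)^2\le x\,y(s_-)^2+Q+4q(s_1)+4q(s_-).
\]
Here $y(s_-)^2\le y(s_1)^2+10^{-4}$, by \eqref{E:close} and $y(s_-)\le1$. In
both cases $y(s_1)^2\le2\cdot10^{-3}$, and \eqref{E:close} finishes the step.

\emph{Step 3: propagation across $[s_-,s_+]$.} Let $\Pi$ be the projection onto
the modes $e^{ij\theta}$ with $j\le-k$. For $|s|\le W$ we have $H\le x$ on the
range of $\Pi$, and $H\ge0$ on its orthogonal complement. Moreover
$v_s=Hv+i\beta v+u$ and $y\le1$. So \eqref{E:beta} gives, almost everywhere on
$[-W,W]$,
\[
\frac{d}{ds}\|\Pi v\|\le x+2\pi\Phi'+\|u\|,\qquad
\frac{d}{ds}\|v-\Pi v\|\ge-2\pi\Phi'-\|u\| .
\]
Integrate the first inequality forwards from $s_-$ and the second backwards
from $s_+$. For $s\in[s_-,s_+]$ we obtain
\[
y(s)\le\tfrac15+2Wx+\tfrac{2\pi}{20}+(2WQ)^{1/2}<1 .
\]
On the rest of $[-W,W]$, \eqref{E:pt} and \eqref{E:tails} give
$y\le\frac1{10}+(12W\eta)^{1/2}<1$. This contradicts $Y=1$.
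\end{proof}

To arrange condition (iii) we need an arithmetic fact.

\begin{lemma}\label{L:arith}
Let $k_0\in\Z_+$, $\sigma=\pm1$ and $\rho\ge0$. Suppose that either
\begin{enumerate}
\item[(a)] $\rho\le3/2$ and $k_0\dz\rho\ge40\eta$; or
\item[(b)] $\rho\ge3/2$ and $\sigma=-1$.
\end{enumerate}
Choose $k\in\{k_0,\dots,2k_0-1\}$ and $x\in[\eta,10\eta]$ uniformly and
independently. Then, with probability at least $1/18$,
\begin{equation}\label{E:good}
\sigma(k+\sigma x)\rho\notin(-\eta,x+\eta)+\Z .
\end{equation}
\end{lemma}

\begin{proof}
(a) Put $\xi=\dz\rho$. We claim that $\dz{k\rho}\ge\min(k_0\xi,1/32)$ for at
least a quarter of the $k$. This is clear if $k_0=1$ or $k_0\xi\le1/4$.
Otherwise $j:=\lceil1/(16\xi)\rceil$ satisfies $j\le k_0/2$ and
$\dz{j\rho}\ge1/16$. There are at least $k_0/2$ pairs $\{k,k+j\}$ in the range,
and each has a member $k'$ with $\dz{k'\rho}\ge1/32$. Each integer lies in at
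most two pairs, so the claim follows. For these $k$ and all $x$,
\[
\dz{(k+\sigma x)\rho}\ge40\eta-15\eta>x+\eta .
\]

(b) Fix $k$. For $x\in[\eta,2\eta]$ put $x'=x+4\eta/(\rho-1)\le10\eta$. If
\eqref{E:good} failed at both $x$ and $x'$, subtraction would give
$\rho(x'-x)\in(-x-2\eta,x'+2\eta)+\Z$. This is impossible, because
$\rho(x'-x)=x'-x+4\eta$ lies in $[x'+2\eta,12\eta]$. So \eqref{E:good} holds on
a subset of $[\eta,10\eta]$ of measure at least $\eta/2$.
\end{proof}

The definition of $L$ enters the lower bound through the following lemma.

\begin{lemma}\label{L:gap}
Let $|c_0|\le2$ and $|s_0|\le\lambda/2$. Suppose that
$a_0:=n(c_0,e^{s_0-2W})$ satisfies
\[
a_0\ge\frac1{400},\qquad n(c_0,e^{s_0+2W})-a_0\le\frac{\min(1,a_0)}{100}.
\]
Then there are a centre $c$ with $|c-c_0|\le2e^{s_0-2W}$, and a set
$T\subset[1/3,\,2/\min(1,a_0)]$ with $|T|\ge\eta/8$, such that for every
$\tau\in T$:
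\begin{enumerate}
\item the hypotheses of Lemma~\ref{L:neck} hold for $c$ and $s_0$;
\item if $s_0\le0$ and $a_0\le1$, then $\cB=D(c,e^{s_0})$ satisfies
$\nu(\cB)\le2$ and $\int_\cB e^{-2p_\cB}dm\le4\pi/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The centre.} Put $\ell_1=36\cdot10^6$, and let $\mu_0$ be the restriction
of $\mu$ to $D(c_0,e^{s_0-2W})$. Let $r_1$ be the least radius
$\ge e^{-\lambda}$ for which some disc of radius $r_1$ has $\mu_0$-mass at
least $a_0/2$. Then $r_1\le e^{s_0-2W}$. Covering that disc by smaller ones, we
find $c$ with
\[
\mu_0(D(c,r_1e^{-\ell_1}))\ge2\kappa a_0,
\]
where $\kappa>0$ is absolute. In particular $|c-c_0|\le2e^{s_0-2W}$. Put
$a:=n(c,e^{s_0})$ and $k_0:=\max(1,\lfloor a\rfloor)$. Comparing discs about
$c$ and $c_0$ gives
\begin{equation}\label{E:window}
a_0\le a\le1.01a_0,\qquad
n(c,e^{s_0+W})-n(c,e^{s_0-W})\le\frac{\min(1,a)}{100}.
\end{equation}
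Also $1/2\le k_0/a\le1/\min(1,a)$. We note that
\begin{equation}\label{E:NC}
n(c,e^\lambda)-n(c,e^{-\lambda})\ge1/\lambda .
\end{equation}
If $|c|\le2$, this holds because $\lambda\ge L$. Otherwise the annulus in
question contains $D(0,1)$, and \eqref{E:norm} applies.

\emph{The sign.} Write $\rho(s):=n(c,e^s)/a$. Suppose first that
$\rho(\log r_1)\le1-1/(4\lambda k_0)$. Then we take $\sigma=1$ and
$J=[\log r_1-\ell_1,\log r_1]$. On $J$ we have
\begin{equation}\label{E:inner}
\frac1{4\lambda}\le\kappa\le\rho(s)\le1-\frac1{4\lambda k_0}.
\end{equation}
Suppose instead that $\rho(\log r_1)>1-1/(4\lambda k_0)$. Then
$r_1=e^{-\lambda}$, for otherwise the minimality of $r_1$ would give
$n(c,r_1)\le a_0/2+a_0/100$. Hence $a-n(c,e^{-\lambda})<1/(2\lambda)$, and
\eqref{E:NC} gives $\rho(\lambda)\ge1+1/(4\lambda k_0)$. In this case we take
$\sigma=-1$ and $J=[\lambda,\lambda+\ell_1]$.

In both cases $J\subset\{s:W\le\sigma(s_0-s)\le2\lambda\}$, and
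Lemma~\ref{L:arith} applies to $\rho(s)$ for every $s\in J$.

\emph{The set $T$.} Consider the numbers $\tau=(k+\sigma x)/a$, with $k$ and
$x$ as in Lemma~\ref{L:arith}. They form a subset of $[1/3,2/\min(1,a)]$ of
measure $9\eta k_0/a\ge9\eta/2$. Each satisfies (ii) of Lemma~\ref{L:neck},
and also (i), by \eqref{E:window}. We have $\Phi(s)=(k+\sigma x)\rho(s)$. By
Fubini's theorem, for at least $1/36$ of these $\tau$, \eqref{E:good} holds on
a subset of $J$ of measure at least $\ell_1/36$. These $\tau$ form $T$, and (1)
is proved.

\emph{Proof of (2).} Here $k_0=1$, so $\nu(\cB)=1+\sigma x$. If $\sigma=-1$, we
apply \eqref{E:int}. Let $\sigma=1$. By \eqref{E:inner}, each of the sets
$D(c,r_1e^{-\ell_1})$ and $\cB\setminus D(c,r_1)$ has $\nu$-mass at least
$1/(4\lambda)\ge x+\eta$. Split $\cB$ into two pieces along the circle
$|z-c|=r_1/2$. Each piece is at distance at least $r_1/4$ from one of these two
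sets. Remove from $\nu|_\cB$ a measure of mass $x+\eta$ carried by that set,
and let $p$ be the potential of the remainder, which has mass $1-\eta$. Since
$r_1\ge e^{-\lambda}$, on the piece in question
\[
e^{-2p_\cB}\le(r_1/4)^{-22\eta}e^{-2p}\le2e^{-2p}.
\]
Now apply \eqref{E:int} to each piece.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

We keep the normalization \eqref{E:norm}. All constants in this section are
absolute.

\subsection*{The upper bound}
Let $g$ be entire. The mean of $F$ over $D(0,1/e)$ is at most $-1$. The
sub-mean inequality for $\log|g|$ and Jensen's inequality therefore give
$|g(0)|^2\le Ce^{-2\tau}\|g\|_\tau^2$. By Proposition~\ref{P:red},
$K_F(0,0)\le C$. This suffices if $L\le100$.

Let $L>100$. Choose $c$ with $|c|\le2$ and $\mu(\Ann(c,L/2))<2/L$. Put
$\ell=L/8$, $\mathcal R=\Ann(c,\ell)$ and
\[
\widetilde F(z):=F(z)+\int_{\mathcal R}\log\frac{2e^\ell}{|z-\zeta|}\,
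d\mu(\zeta).
\]
On $\mathcal R$, the function $\widetilde F$ is harmonic and
$\widetilde F\ge F$. We can write it there as $a\log|z-c|+\re\Theta$, where
$\Theta$ is holomorphic and $a=n(c,e^{-\ell})\ge1-2/L\ge1/2$. Choose
$r\in\{e^{-1},e^{-2}\}$ with $\bigl||c|-r\bigr|\ge1/10$. On the circle $|z|=r$
we have $\bigl|\log|z-c|\bigr|\le3$, and the mean of $\widetilde F$ is at most
\[
M(0,r)+\frac2L\Bigl(\ell+\log\frac2r\Bigr)\le-\frac12 .
\]
Expand $ge^{-\tau\Theta}=\sum_{j\in\Z}g_j(z-c)^{j-1}$ on $\mathcal R$. Then
\[
\|g\|_\tau^2\ge2\pi\sum_j|g_j|^2\int_{-\ell}^{\ell}e^{2(j-\tau a)s}ds
\ge\pi\ell\sum_j|g_j|^2e^{\ell|j-\tau a|}.
\]
Since $\ell\ge12$, the Cauchy--Schwarz inequality gives, on $|z|=r$,
\[
|g|^2e^{-2\tau\widetilde F}\le\frac C\ell\,P(\tau)\|g\|_\tau^2,\qquad
P(\tau):=\sum_{j\in\Z}e^{-\ell|j-\tau a|/2}.
\]
Take logarithms and average over this circle. We get
$K_\tau(0)\le C\ell^{-1}e^{-\tau}P(\tau)$. The function $P$ has period
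$1/a\le2$ and mean $4/\ell$, so its integral over any interval of length $2$ is
at most $C/\ell$. Proposition~\ref{P:red} now gives $K_F(0,0)\le CL^{-2}$.

\subsection*{The lower bound}
We shall find $T\subset[1/3,800]$ with $|T|\ge\eta/8$ such that, for every
$\tau\in T$:
\begin{enumerate}
\item[(A)] $\int_{D(0,2)}|U|^2e^{2\varphi}dm\le C\lambda E(U)$ for all
$U\in\mathcal U$;
\item[(B)] some disc $\cB$ satisfies the hypotheses of Lemma~\ref{L:eval}, and
$\int_\cB e^{-2p_\cB}dm\le C\lambda$.
\end{enumerate}
Lemma~\ref{L:eval} then gives $|U(0)|^2\le C\lambda E(U)$. By
Proposition~\ref{P:red}, $K_\tau(0)\ge1/(C\lambda)$ on $T$, and so
$K_F(0,0)\ge1/(C\lambda^2)$. Since $\lambda\le\lambda_0L$, this proves the
theorem. Put $r_0=e^{-\lambda_0/2}$. There are four cases.

\smallskip
\emph{Case 1: $L>\lambda_0$.} Choose $c_0$ with $|c_0|\le2$ and
$\mu(\Ann(c_0,L/2))<2/L$. Lemma~\ref{L:gap} applies with $s_0=0$, because
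$2W\le L/2$, $a_0\ge1-2/L\ge1/2$ and $2/L\le1/200$. It gives $T$ and $c$, with
$|c|\le3$. Lemma~\ref{L:neck} and \eqref{E:L2} yield (A).

If $|c|\le1/4$, then $D(c_0,e^{-2W})\subset D(0,1/e)$, so $a_0\le1$. In that
case (B) holds for $\cB=D(c,1)$, by Lemma~\ref{L:gap}(2) and condition (i) of
Lemma~\ref{L:neck}. If $|c|>1/4$, then $\cB=D(0,1/8)$ lies in $\Ann(c,W)$. So
$\nu(\cB)\le1/20$, and (B) follows from \eqref{E:int}.

\smallskip
In the other cases $L\le\lambda_0$, so $\lambda=\lambda_0$. The constant $C_1$
in Lemma~\ref{L:polar} may then depend on $\lambda_0$ and still be absolute.

\smallskip
\emph{Case 2: $n(0,r_0)\ge1/400$.} The interval $[-\lambda/2,-1]$ contains
$40000$ disjoint intervals of length $4W$, and $n(0,1/e)\le1$. So
$n(0,e^s)$ increases by at most $1/40000$ across one of them, say
$[s_0-2W,s_0+2W]$. Lemma~\ref{L:gap} applies with $c_0=0$ and
$a_0\in[1/400,1]$. As in Case~1 we obtain (A), and we obtain (B) with
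$\cB=D(c,e^{s_0})$.

\smallskip
\emph{Case 3: $n(0,r_0)<1/400$, and $n(0,e^{s+4W})-n(0,e^s)\le1/100$ for some
$s\in[0,W^3]$.} Lemma~\ref{L:gap} applies with $c_0=0$, $s_0=s+2W$ and
$a_0\ge1$. It gives $T\subset[1/3,2]$, and (A) follows as before. By
\eqref{E:int}, (B) holds for $\cB=D(0,r_0)$.

\smallskip
\emph{Case 4: $n(0,r_0)<1/400$, and $n(0,e^{s+4W})-n(0,e^s)>1/100$ for all
$s\in[0,W^3]$.} Take $c=0$ and fix $s\in[0,W^3]$. As $\tau$ runs over
$[100,200]$, the number $\Phi(s+4W)-\Phi(s)$ moves linearly over an interval of
length greater than $1$. So its distance from $\Z$ is at least $1/4$ for at
least a third of these $\tau$. By Fubini's theorem, the hypothesis of
Lemma~\ref{L:spread} holds on a set $T\subset[100,200]$ with $|T|\ge100/6$.
That lemma and \eqref{E:L2} give (A). Since $\nu(D(0,r_0))\le1/2$, (B) holds
for $\cB=D(0,r_0)$. \qed

\section{The proof of Corollary~\ref{C:iff}}\label{S:cor}

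We now drop the normalization. Given $(z,w)\in\Omega_F$, write $t=\im w$,
$\delta=t-F(z)$ and $\cN(r)=M(z,r)-F(z)$. Thus $\cN(R)=\delta$.

\begin{lemma}\label{L:reg}
For each $B\ge e$ there is $B'$ with the following property. If
$\cN(Br)\ge4\cN(r)-\delta$ for $0<r\le B'R$, then
$\delta/(2\log B)\le h\le\delta$ and $L\le\log B'$.
\end{lemma}

\begin{proof}
Fix $j\in\Z_+$ with $3^j>1+2j\log B$, and put $B'=3eB^j+2$. Taking $r=R/B$
gives $\cN(R/B)\le\delta/2$. The bounds on $h$ follow, because $\cN$ is
nonnegative and convex in $\log r$.

For $R\le r\le B'R$ we have $\cN(Br)\ge3\cN(r)$. Put $a=n(z,3R)\ge h$ and
$r_1=3eR$, so that $\cN(r_1)\ge a$. If $n(z,B^jr_1)\le2a$, then
\[
3^j\cN(r_1)\le\cN(B^jr_1)\le\cN(r_1)+2aj\log B\le(1+2j\log B)\cN(r_1),
\]
which is false. So the set $\{3R\le|\zeta-z|<B^jr_1\}$ has $\mu$-mass at least
$h$. This set lies in $\Ann(c,\log B')$ whenever $|c-z|\le2R$.
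\end{proof}

\emph{(a) implies (b).} Let $(z,w)\in\mathscr A_{\alpha,N}$ and $t\to0$. Since
$F$ vanishes to infinite order, $\sup_{|\zeta|\le3|z|}|F(\zeta)|=o(t)$. In
particular $\delta=t+o(t)$. For $\rho\ge2|z|$ we have
$n(0,\rho/2)\le n(z,\rho)\le n(0,2\rho)$. So \eqref{E:jensen} gives, uniformly
in $r>0$,
\[
f(r/2)-o(t)\le\cN(r)\le f(2r)+o(t).
\]
Taking $r=R$ and using (a), we get $(2B)^{-1}\le R/f^{-1}(t)\le2B$ for small
$t$. Moreover, for $r$ below a fixed positive number and $t$ small,
\[
\cN(4B^2r)\ge f(2B^2r)-o(t)\ge4f(2r)-o(t)\ge4\cN(r)-\delta .
\]
By Lemma~\ref{L:reg}, $h\asymp t$ and $L\asymp1$, with constants depending only
on $B$. Theorem~\ref{T:main} now gives (b).

\smallskip
Clearly (b) implies (c).

\smallskip
\emph{(c) implies (a).} Put $\phi(s)=f(e^s)$ and $Z=\phi/\phi'$. The derivative
$\phi'(s)=n(0,e^s)$ is positive and nondecreasing, and it tends to $0$ as
$s\to-\infty$. By convexity, $Z(s-2)\ge Z(s)-2$.

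Consider the point $(0,i\phi(s-2))$, where $R=e^{s-2}$ and $h\le\phi'(s-2)$.
Theorem~\ref{T:main} and (c) give $hL\gtrsim\phi(s-2)$, and so
$L\gtrsim Z(s)-2$, for $s\le s_*$ say. Hence there are $\varepsilon\in(0,1)$
and $Z_0$ with the following property: if $s\le s_*$ and $Z(s)\ge Z_0$, then
$\ell:=\varepsilon Z(s)$ satisfies $\ell+3<L$. For such $s$, some annulus
$\Ann(c,\ell+3)$ with $|c|\le2R$ has mass less than $h/\ell$. It contains
$\{e^s\le|\zeta|<e^{s+\ell}\}$, so
\[
\phi'(s+\ell)\le(1+1/\ell)\,\phi'(s).
\]
Convexity also gives $\phi(s+\ell)\ge(1+\varepsilon)\phi(s)$. After enlarging
$Z_0$, we conclude that $Z(s+\ell)\ge(1+\varepsilon/2)Z(s)$.

We can therefore repeat the step $s\mapsto s+\ell$ until we pass $s_*$. The
step lengths grow geometrically, so the product of the factors $1+1/\ell$ is
bounded independently of the starting point $s$. Thus
$\phi'(s_*)\le C\phi'(s)$, which is impossible for $s$ near $-\infty$. It
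follows that $Z<Z_0$ near $-\infty$. There
\[
\phi(s+Z_0)\ge\phi(s)+Z_0\phi'(s)\ge2\phi(s),
\]
which is (a). \qed

\begin{thebibliography}{99}

\bibitem{BP} A.F. Beardon and Ch. Pommerenke, \emph{The Poincar\'e metric of
plane domains}, J. London Math. Soc. (2) \textbf{18} (1978).

\bibitem{Bh1} G. Bharali, \emph{On the growth of the Bergman kernel near an
infinite-type point}, Math. Ann. \textbf{347} (2010); arXiv:0708.2894.

\bibitem{Bh2} G. Bharali, \emph{On the growth of the Bergman metric near a
point of infinite type}, J. Geom. Anal. \textbf{30} (2020); arXiv:1904.02584.

\bibitem{Ch} M. Christ, \emph{On the $\bar\partial$ equation in weighted $L^2$
norms in $\C^1$}, J. Geom. Anal. \textbf{1} (1991).

\bibitem{CF} M. Christ and S. Fu, \emph{Compactness in the
$\bar\partial$-Neumann problem, magnetic Schr\"odinger operators, and the
Aharonov--Bohm effect}, Adv. Math. \textbf{197} (2005).

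\bibitem{Ha} F. Haslinger, \emph{Bergman and Hardy spaces on model domains},
Illinois J. Math. \textbf{42} (1998).

\bibitem{Ja} R.S. Jaiswal, \emph{Boundary behaviour of the Bergman and Szeg\H o
kernels on generalized decoupled domains}, arXiv:2312.12840.

\bibitem{Ju} P. Jucha, \emph{A remark on the dimension of the Bergman space of
some Hartogs domains}, J. Geom. Anal. \textbf{22} (2012).

\bibitem{KL} K.-T. Kim and S. Lee, \emph{Asymptotic behavior of the Bergman
kernel and associated invariants in certain infinite type pseudoconvex
domains}, Forum Math. \textbf{14} (2002).

\bibitem{LW} A. Laptev and T. Weidl, \emph{Hardy inequalities for magnetic
Dirichlet forms}, Oper. Theory Adv. Appl. \textbf{108}, Birkh\"auser, 1999.

\bibitem{MO} J. Marzo and J. Ortega-Cerd\`a, \emph{Pointwise estimates for the
Bergman kernel of the weighted Fock space}, J. Geom. Anal. \textbf{19} (2009).

\bibitem{McN} J.D. McNeal, \emph{Boundary behavior of the Bergman kernel
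function in $\C^2$}, Duke Math. J. \textbf{58} (1989).

\bibitem{NRSW} A. Nagel, J.-P. Rosay, E.M. Stein and S. Wainger,
\emph{Estimates for the Bergman and Szeg\H o kernels in $\C^2$}, Ann. of Math.
(2) \textbf{129} (1989).

\bibitem{NPZ} N. Nikolov, P. Pflug and W. Zwonek, \emph{Estimates for invariant
metrics on $\C$-convex domains}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{Oh} T. Ohsawa, \emph{Boundary behavior of the Bergman kernel function
on pseudoconvex domains}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984).

\bibitem{Sh} R. Shimogai, \emph{Boundary limits of the Bergman kernel and
metric on generally decoupled domains of infinite type}, arXiv:2611.23976.

\end{thebibliography}

\end{document}
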